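\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\rP}{\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Optimal moment conditions for heat kernel bounds]{Anchored Nash inequalities and optimal moment conditions for heat kernel bounds in random conductance models}
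\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Nash inequalities for non-local discrete operators with degenerate weights, in which the Green function serves as the anchor. For stationary conductances on $\Z^d$, $d\ge2$, they lead to the quenched bound $p^\omega(t,0,0)\le C(\omega)t^{-d/2}$, with no upper moment condition on the conductances and no condition on the length of the jumps. Suppose that the speed measure is in $L^p$ and the nearest neighbour resistances are in $L^q$, where $p,q>1$. Then the bound holds in all such environments if and only if $(d-2)/p+(d-4)/q\le 4(d-2)/d$. In dimensions two and three first moments suffice. We also obtain bounds that are uniform in the end point, annealed bounds, and bounds on percolation clusters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Nash \cite{Na58} and of Carlen, Kusuoka and Stroock \cite{CKS87}, the usual route to an on-diagonal heat kernel bound has been a Nash inequality. For the random conductance model (RCM), surveyed in \cite{Bi11}, this inequality fails once the conductances come arbitrarily close to zero. The bound may fail too, because small conductances create traps \cite{BBHK08,BB12}. One therefore asks which moment conditions guarantee the diffusive decay $t^{-d/2}$ in a general stationary environment.

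Mourrat and Otto \cite{MO16} introduced anchored Nash inequalities for this purpose. They obtained the bound for bounded nearest neighbour conductances whose inverses are in $L^q$ for some $q>d/2$. Unbounded conductances in $L^p$ were treated by Moser iteration, under the condition $1/p+1/q<2/d$ in \cite{ADS16,ADS19}, and for the variable speed walk under the conditions $q>d/2$ and $1/p+1/q<2/(d-1)$ in \cite{BS22}. For long-range jumps see \cite{CKW24}. Recently Andres, Chen, Slowik and Yin \cite{ACSY26} extended the method of \cite{MO16} to long-range jumps and general speed measures. Their quenched bound requires $d\ge3$ and $1/p+1/q<2/d$, and it requires the $m$-th moment of the jump kernel to be in $L^p$ for some $m>d$. All these results need $q>d/2$ and an upper moment condition on the conductances.

In this paper we show that neither is necessary, and we identify the optimal condition. There are two new ingredients. We anchor the Nash inequality by the Green function instead of a power of the distance. We also replace averages over balls by averages against functions that are subharmonic away from the origin. These averages obey a maximal inequality in every stationary environment, whatever its jumps are.

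\subsection{The model}
Let $V$ be a countably infinite set with a distinguished point $o$. Let $W\colon V\times V\to[0,\infty)$ be symmetric and zero on the diagonal. We assume that $\mu(x):=\sum_yW(x,y)<\infty$ for all $x$, and that the pairs with $W(x,y)>0$ connect $V$. Let $\theta\colon V\to(0,\infty)$ be a speed measure. We write $h(A):=\sum_{x\in A}h(x)$ and $\|f\|_{r,\theta}:=(\sum|f|^r\theta)^{1/r}$. For $f,g$ in the space $C_c(V)$ of finitely supported functions set
\[
\Delta f(x):=\sum_yW(x,y)\bigl(f(y)-f(x)\bigr),\qquad
\cE(f,g):=-\sum_x g(x)\Delta f(x).
\]
Thus $\cE(f):=\cE(f,f)=\frac12\sum_{x,y}W(x,y)(f(x)-f(y))^2$.

Let $X$ be the minimal Markov chain with generator $\theta^{-1}\Delta$. The choices $\theta\equiv1$ and $\theta=\mu$ give the variable speed random walk (VSRW) and the constant speed random walk (CSRW). The heat kernel is $p(t,x,y):=\rP_x[X_t=y]/\theta(y)$. We write $p_B$ for the heat kernel of the walk killed on leaving a finite set $B$, so that $p_B\uparrow p$ as $B\uparrow V$. The Green function $G(y):=\int_0^\infty p(t,o,y)\dd t$ does not depend on $\theta$.

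The following weighted isoperimetric inequality is in force throughout.

\begin{assumption}\label{ass:iso}
There are an integer $d\ge2$ and a symmetric function $\chi\colon V\times V\to[0,\infty)$, vanishing wherever $W$ does, such that
\[
|A|^{1-1/d}\le\sum_{x\in A,\,y\notin A}\chi(x,y)\qquad\text{for all finite }A\subset V,
\]
and such that $\nu(x):=\sum_{y:W(x,y)>0}\chi(x,y)^2/W(x,y)$ is finite for all $x$.
\end{assumption}

On $\Z^d$, with positive nearest neighbour conductances, we take $\chi(x,y)=\one_{\{x\sim y\}}$. Then $\nu(x)=\sum_{y\sim x}1/W(x,y)$.

For $x\in V$ let
\[
\cS_x:=\bigl\{v\in C_c(V): v\ge0,\ v\not\equiv0,\ \Delta v\ge0\text{ on }V\setminus\{x\}\bigr\}.
\]
This set contains $\one_{\{x\}}$. For $h\ge0$ and a weight $\pi>0$ we define the maximal functions
\begin{equation}\label{eq:M}
M_\pi h(x):=\sup_{v\in\cS_x}\frac{\sum_y h(y)v(y)}{\sum_y\pi(y)v(y)},\qquad Mh:=M_1h .
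\end{equation}
For $p,q\in[1,\infty)$ we set
\[
\Theta_p:=\bigl(M(\theta^p)(o)\bigr)^{1/p},\qquad N_q:=\bigl(M(\nu^q)(o)\bigr)^{1/q}.
\]
These numbers are positive, and $N_1\le N_q$ by Jensen's inequality.

\subsection{Main results}
Our results are governed by the condition
\begin{equation}\label{eq:pq}
\frac{d-2}{p}+\frac{d-4}{q}\;\le\;\frac{4(d-2)}{d}.
\end{equation}
For $d\le4$ it holds for all $p,q\in[1,\infty]$. When $d\ge3$ we write $\kappa:=d/(d-2)$ and $\|f\|_G:=\sup_y|f(y)|/G(y)$. For the case of equality in \eqref{eq:pq} we need in addition
\begin{equation}\label{eq:Z}
\begin{split}
h_i&:=2^{i(1-1/p)}\,\theta\,\one_{\{\theta>2^{i/p}\}}+2^{i(1-1/q)}\,\nu\,\one_{\{\nu>2^{i/q}\}},\qquad i\in\Z,\\
\cZ&:=N_1^2\sum_{i\in\Z}\bigl(Mh_i(o)\bigr)^{2/\kappa}.
\end{split}
\end{equation}
The constants $C_i$ below depend only on $d$, $p$ and $q$.

\begin{theorem}[Anchored Nash inequality]\label{thm:nash}
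\leavevmode
\begin{enumerate}[(i)]
\item Let $d\ge3$, let $p,q\in[1,\infty)$ satisfy \eqref{eq:pq} strictly, and suppose that $\Theta_p,N_q<\infty$. There are $\alpha\in[0,1)$ and $\beta,\gamma>0$, depending only on $d,p,q$, with $\alpha+\beta+\gamma=1$ and
\begin{equation}\label{eq:abc}
(1-\alpha)(d/2-1)=1-2\beta,
\end{equation}
such that for all $f\in C_c(V)$,
\begin{equation}\label{eq:nash1}
\|f\|_{2,\theta}^2\le C_1\bigl(\Theta_pN_q^\kappa\bigr)^{1-2\beta}\,\cE(f)^\alpha\,\|f\|_{1,\theta}^{2\beta}\,\|f\|_G^{2\gamma}.
\end{equation}
\item Let $d\ge5$, let $p,q\in(1,\infty]$ satisfy \eqref{eq:pq} with equality, and suppose that $\cZ<\infty$. Then for all $f\in C_c(V)$,
\begin{equation}\label{eq:nash2}
\|f\|_{2,\theta}^2\le C_1\,\cZ^{2/(d-2)}\,\cE(f)^{(d-4)/(d-2)}\,\|f\|_G^{4/(d-2)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[On-diagonal heat kernel bound]\label{thm:diag}
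For every $t>0$ the following hold.
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:nash}(i), $p(t,o,o)\le C_2\,\Theta_p^{d/2-1}N_q^{d/2}\,t^{-d/2}$.
\item In the setting of Theorem~\ref{thm:nash}(ii), $p(t,o,o)\le C_2\,\cZ\,t^{-d/2}$.
\item If $d=2$, then $p(t,o,o)\le C_2\,N_1\bigl(1+\log(\Theta_1\,M_\theta1(o))\bigr)\,t^{-1}$.
\end{enumerate}
\end{theorem}

Under the condition on $p$ and $q$ used in \cite{ACSY26}, the bound is uniform in the end point.

\begin{theorem}[Uniform heat kernel bound]\label{thm:unif}
Let $d\ge2$ and $p,q\in[1,\infty)$ with $1/p+1/q<2/d$. If $\Theta_p$, $N_q$ and $M_\theta(1+\theta^p+\nu^q)(o)$ are finite, then
\[
\sup_{t>0}\,\sup_{y\in V}\,t^{d/2}p(t,o,y)<\infty .
\]
\end{theorem}

\begin{remark}
(i) In \cite{MO16,ACSY26} the anchor is a polynomially weighted $\ell^2$-norm. Controlling it along the heat flow is the step that needs upper bounds on the conductances and on the jumps. The norm $\|\cdot\|_G$ needs no such control, because every time integral of the heat kernel lies below $G$. The case $d=2$ and near-diagonal bounds were left open in \cite[Remark~1.6(v)]{ACSY26}.

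(ii) For a single non-random environment our hypotheses differ from the bounds on ball averages in \cite[Theorem~1.5]{ACSY26}, and we do not claim that they are weaker. They are weaker in stationary environments on $\Z^d$, as we show below.

Ball averages cannot be used once the jumps are unrestricted. Take $d\ge5$, $\theta\equiv1$ and unit conductances on $\Z^d$. Choose points $y_n$ with $|y_n|=2^{n^2}$, give the edges at $y_n$ conductance $2^{-n}$, and set $W(o,y_n)=2^{-n}$. Every power of $\nu$ has bounded averages over balls centred at $o$. However, $p(2t,o,o)\ge\rP_o[X_t=y_n]^2\ge ct^{-2}$ for $t=2^n$.

(iii) Several of our tools are classical. The truncation arguments follow Maz'ya \cite{Ma11}. The weak $L^\kappa$-bound for the Green function is modelled on the uniformly elliptic case \cite{GW82}. Closing the estimate through $\sup_tt^{d/2}p(t,o,o)$ is as in \cite{MO16}, and Theorem~\ref{thm:unif} uses De Giorgi's iteration. The maximal inequality for \eqref{eq:M} is a relative of Hopf's maximal ergodic theorem. We prove it by an obstacle problem, which is a form of the filling scheme \cite{CO60,Ro71} and of the divisible sandpile \cite{LP09}. See \cite{SS26} for another recent use of obstacle problems in weak type estimates.
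\end{remark}

\subsection{Application to random conductance models in stationary environments}
Let $V=\Z^d$ with $d\ge2$, and $o=0$. Let $(\tau_z)_{z\in\Z^d}$ be a measure preserving action on a probability space $(\Omega,\mathcal F,\PP)$. A field $h$ is \emph{stationary} if $h^\omega(x+z)=h^{\tau_z\omega}(x)$, and similarly for fields of two variables. We often omit $\omega$.

\begin{assumption}\label{ass:rcm}
The conductances $W^\omega$ and the speed measure $\theta^\omega>0$ are stationary. Almost surely, $\mu^\omega(0)<\infty$ and $W^\omega(x,y)>0$ for all $x\sim y$.
\end{assumption}

Nothing further is assumed about the long edges, and ergodicity is not needed. Recall that $\nu(x)=\sum_{y\sim x}1/W(x,y)$.

\begin{theorem}[Quenched heat kernel bound]\label{thm:quenched}
Suppose that Assumption~\ref{ass:rcm} holds, and that $\theta(0)\in L^p(\PP)$ and $\nu(0)\in L^q(\PP)$ with $p,q\in[1,\infty]$. Assume one of the following:
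\begin{enumerate}[(a)]
\item $d=2$ or $d=3$;
\item $d=4$ and $p>1$;
\item $d\ge5$ and \eqref{eq:pq} holds, with strict inequality if $q=1$.
\end{enumerate}
Then
\begin{equation}\label{eq:q1}
\sup_{t>0}\,t^{d/2}p^\omega(t,0,0)<\infty\qquad\PP\text{-a.s.}
\end{equation}
If $1/p+1/q<2/d$, then moreover
\begin{equation}\label{eq:q2}
\sup_{t>0}\,\sup_{y\in\Z^d}\,t^{d/2}p^\omega(t,0,y)<\infty\qquad\PP\text{-a.s.}
\end{equation}
\end{theorem}

\begin{theorem}[Annealed heat kernel bound]\label{thm:annealed}
Suppose that Assumption~\ref{ass:rcm} holds.
\begin{enumerate}[(i)]
\item Let $d\ge3$ and $p,q\in(1,\infty]$ with $(d-2)/p+d/q\le2$. Then for all $x,y\in\Z^d$,
\[
\EE\Bigl[\sup_{t>0}t^{d/2}p^\omega(t,x,y)\Bigr]\le C_3\,\|\theta(0)\|_{L^p(\PP)}^{d/2-1}\,\|\nu(0)\|_{L^q(\PP)}^{d/2}.
\]
\item Let $d=2$. If $\theta(0)$, $\theta(0)^{-\varepsilon}$ and $\nu(0)^{1+\varepsilon}$ are integrable for some $\varepsilon>0$, then
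\[
\sup_{x,y}\,\EE\Bigl[\sup_{t>0}t\,p^\omega(t,x,y)\Bigr]<\infty .
\]
\end{enumerate}
\end{theorem}

The hypotheses of these two theorems are strictly weaker than those of \cite[Theorems~1.8 and~1.9]{ACSY26}. Part (ii) also removes the factor $\log t$ from the two-dimensional annealed bound given there. We do not obtain the off-diagonal Gaussian bounds or the local limit theorems of \cite{ADS16,ADS19,BS22,CKW24}.

The conditions on $p$ and $q$ are sharp, even for nearest neighbour walks.

\begin{theorem}[Optimality]\label{thm:opt}
Let $d\ge3$ and $p,q\in[1,\infty]$. In each of the following cases there are stationary ergodic nearest neighbour conductances with $\mu(0)\in L^p(\PP)$ and $\nu(0)\in L^q(\PP)$ for which the CSRW has the stated property. If $p=\infty$, the same is true for the VSRW.
\begin{enumerate}[(i)]
\item If \eqref{eq:pq} fails, or if $d=4$ and $p=1$, then $\sup_tt^{d/2}p^\omega(t,0,0)=\infty$ a.s.
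\item If $1/p+1/q>2/d$, then $\sup_{t,y}t^{d/2}p^\omega(t,0,y)=\infty$ a.s.
\item If $(d-2)/p+d/q>2$, then $\sup_tt^{d/2}\,\EE[p^\omega(t,0,0)]=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:opt}
(i) Theorems~\ref{thm:quenched} and \ref{thm:opt} decide whether \eqref{eq:q1} holds in all environments for every $d\ge2$ and all $p,q\in[1,\infty]$, with two exceptions. We leave open the points $(d,p,q)=(5,\frac{15}7,1)$ and $(6,6,1)$. In the range $p,q>1$ considered in \cite{ACSY26}, condition \eqref{eq:pq} is necessary and sufficient. We do not treat \eqref{eq:q2} on the line $1/p+1/q=2/d$.

(ii) For the VSRW there is no exception. The condition $\EE[\nu(0)^q]<\infty$ guarantees \eqref{eq:q1} if and only if
\[
q\;\ge\;\max\Bigl\{1,\frac{d(d-4)}{4(d-2)}\Bigr\}.
\]
In particular, a first moment suffices for all $d\le6$. The failure for $q<1$ is shown at the end of Section~\ref{sec:opt}.

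(iii) The traps in our examples are those of \cite{BBHK08}. The logarithmic accumulation of traps in $d=4$ was found in \cite{BB12}. Theorem~\ref{thm:opt}(ii) is essentially known from \cite[Theorem~5.4]{ADS16}. For $p=\infty$, the annealed threshold $q=d/2$ agrees with the one in \cite{FM06}.
\end{remark}

\subsection{Application to supercritical percolation clusters}
Consider a stationary bond percolation on $\Z^d$ which almost surely has a unique infinite cluster $\cC_\infty$. Let $d^\omega$ be the graph distance on $\cC_\infty$ and $\PP_0:=\PP[\,\cdot\mid0\in\cC_\infty]$. Let $\Pi(x)$ be the point of $\cC_\infty$ that is $\ell^1$-closest to $x$, with ties broken lexicographically. Set
\[
D(x):=|x-\Pi(x)|_1+\max_{y\sim x}d^\omega\bigl(\Pi(x),\Pi(y)\bigr).
\]

\begin{assumption}\label{ass:perc}
All moments of $D(0)$ are finite.
\end{assumption}

For supercritical Bernoulli percolation this follows from the estimates of \cite{AP96}; heat kernel bounds for the simple random walk in that case are in \cite{Ba04}. Let $W$ and $\theta>0$ be stationary conductances and a stationary speed measure on $V=\cC_\infty$. We assume that $\mu$ is finite and that $W$ is positive on open edges. Let $\nu_0(x)$ be the sum of $1/W(x,y)$ over the open edges $\{x,y\}$.

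\begin{theorem}\label{thm:perc}
Suppose that Assumption~\ref{ass:perc} holds. Let $p\in[1,\infty)$ and $q\in(1,\infty)$ satisfy \eqref{eq:pq} strictly, and let $\theta(0)\in L^p(\PP_0)$ and $\nu_0(0)\in L^q(\PP_0)$. Then \eqref{eq:q1} holds $\PP_0$-a.s. If $1/p+1/q<2/d$, then so does \eqref{eq:q2}, with $y$ ranging over $\cC_\infty$.
\end{theorem}

Section~\ref{sec:nash} contains the proof of Theorem~\ref{thm:nash}, and Section~\ref{sec:hk} the proofs of Theorems~\ref{thm:diag} and \ref{thm:unif}. Stationary environments are treated in Section~\ref{sec:rcm}, the counterexamples in Section~\ref{sec:opt}, and percolation clusters in Section~\ref{sec:perc}. Unless we say otherwise, $c$ denotes a positive constant that depends only on $d,p,q$ and may vary from line to line. The notation $\asymp$ means comparability up to such constants.

\section{Anchored Nash inequality}\label{sec:nash}

\subsection{Notation and preliminaries}
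For non-negative $u\in C_c(V)$ and $0\le r<s$ let $u_{r,s}:=\min\{(u-r)_+,s-r\}$. Comparing increments pair by pair shows that $\cE(|f|)\le\cE(f)$, that $\cE((u-r)_+)\le\cE(u)$, and that
\begin{equation}\label{eq:trunc}
\cE(u_{r,s})\le\cE(u,u_{r,s})\le\cE(u),\qquad\sum_{k\in\Z}\cE(u_{2^k,2^{k+1}})\le\cE(u).
\end{equation}
Since $V$ is infinite and connected, $\cE$ is positive definite on $C_c(V)$.

\begin{lemma}\label{lem:iso}
For non-negative $u\in C_c(V)$ and $0\le r<s$,
\[
(s-r)^2\,|\{u>s\}|^{2-2/d}\le\nu(\{u>r\})\,\cE(u_{r,s}).
\]
\end{lemma}

\begin{proof}
Apply Assumption~\ref{ass:iso} to the sets $\{u>\ell\}$ and integrate over $\ell\in(r,s)$. This gives
\[
(s-r)\,|\{u>s\}|^{1-1/d}\le\sum_{\{x,y\}}\chi(x,y)\,|u_{r,s}(x)-u_{r,s}(y)|.
\]
Only pairs that meet $\{u>r\}$ contribute, so the Cauchy--Schwarz inequality yields the claim.
\end{proof}

For $p,q\in[1,\infty)$ we put
\begin{equation}\label{eq:sigma}
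\zeta:=1+\frac1q-\frac2d>0,\qquad\sigma:=\frac{1-1/p}{\zeta},\qquad\text{so that}\quad\frac1p+\frac\sigma q=1-\sigma\Bigl(1-\frac2d\Bigr).
\end{equation}

\begin{lemma}\label{lem:sob}
Let $u\ge0$ be supported in a finite set $D$. Then for all $s>0$,
\[
\theta(\{u>s\})\le c\,\theta^p(D)^{1/p}\,\nu^q(D)^{\sigma/q}\,\bigl(\cE(u)/s^2\bigr)^\sigma .
\]
\end{lemma}

\begin{proof}
The number $S:=\sup_{s>0}s^{2/\zeta}|\{u>s\}|$ is finite. By Lemma~\ref{lem:iso} and H\"older's inequality,
\[
s^2\,|\{u>2s\}|^{2-2/d}\le\nu^q(D)^{1/q}\,|\{u>s\}|^{1-1/q}\,\cE(u).
\]
Note that $2-2/d=\zeta+1-1/q$. Multiplying by $s^{2(1-1/q)/\zeta}$ and taking the supremum over $s$, we get $S^{2-2/d}\le c\,\nu^q(D)^{1/q}S^{1-1/q}\cE(u)$. Hence $S^\zeta\le c\,\nu^q(D)^{1/q}\cE(u)$. The claim follows because $\theta(\{u>s\})\le\theta^p(D)^{1/p}|\{u>s\}|^{1-1/p}$.
\end{proof}

\subsection{Level sets of the Green function}
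If $v\in\cS_o$ and $s\ge0$, then $(v-s)_+\in\cS_o\cup\{0\}$ by convexity. Therefore, for every $h\ge0$,
\begin{equation}\label{eq:Mtrunc}
\sum h\,(v-s)_+\le Mh(o)\sum(v-s)_+ .
\end{equation}
For a finite set $B\ni o$ and $\lambda\ge0$ let
\[
g=g_{B,\lambda}:=\int_0^\infty e^{-\lambda t}p_B(t,o,\cdot)\dd t .
\]
This function vanishes outside $B$ and solves $-\Delta g+\lambda\theta g=\one_{\{o\}}$ on $B$. Hence $g\in\cS_o$. Moreover, $\cE(g_{r,s})\le\cE(g,g_{r,s})\le g_{r,s}(o)\le s-r$, so Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:green}
(s-r)\,|\{g>s\}|^{2-2/d}\le\nu(\{g>r\}),\qquad0\le r<s.
\end{equation}

\begin{lemma}\label{lem:green}
Let $d\ge3$ and $N_1<\infty$. For every $h\ge0$ and $s>0$,
\[
h(\{G>s\})\le c\,Mh(o)\,(N_1/s)^\kappa .
\]
In particular, $G$ is finite.
\end{lemma}

\begin{proof}
Let $g=g_{B,0}$ and $S:=\sup_{s>0}s^\kappa|\{g>s\}|<\infty$. By \eqref{eq:Mtrunc} and since $\kappa>1$,
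\begin{equation}\label{eq:hS}
h(\{g>s\})\le\frac2s\sum h\,(g-s/2)_+\le\frac{2Mh(o)}s\int_{s/2}^\infty Sr^{-\kappa}\dd r=c\,Mh(o)\,Ss^{-\kappa}.
\end{equation}
Inserting the case $h=\nu$ into \eqref{eq:green} gives $|\{g>2s\}|^{2-2/d}\le cN_1Ss^{-1-\kappa}$. Since $\kappa(2-2/d)=1+\kappa$, it follows that $S^{2-2/d}\le cN_1S$, that is, $S\le cN_1^\kappa$. Substitute this into \eqref{eq:hS} and let $B\uparrow V$. For the last assertion take $h\equiv1$ and $s$ large.
\end{proof}

\subsection{The subcritical case}
\begin{proof}[Proof of Theorem~\ref{thm:nash}(i)]
Let $\sigma$ be as in \eqref{eq:sigma} and $n:=\kappa+\sigma-1$. Strict inequality in \eqref{eq:pq} is equivalent to $\sigma>(d-4)/(d-2)$, that is, to $n>1$. Also $\sigma<\kappa$. Set
\[
\alpha:=\frac\sigma n,\qquad2\beta:=1-\frac1n,\qquad2\gamma:=\frac{\kappa-\sigma}n .
\]
These numbers have the stated properties, and $\alpha+2\gamma=\kappa(1-2\beta)$.

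Multiplying $\theta$ or $W$ by a constant leaves $\cS_o$ unchanged. By the last identity it also leaves \eqref{eq:nash1} unchanged. So we may assume that $\Theta_p=N_q=1$, and we may replace $f\not\equiv0$ by $u:=|f|/\|f\|_G\le G$.

The function $(u-s)_+$ is supported in $D:=\{u>s\}\subset\{G>s\}$. Lemma~\ref{lem:green} gives $\theta^p(D)+\nu^q(D)\le cs^{-\kappa}$. By Lemma~\ref{lem:sob} and \eqref{eq:sigma},
\[
\theta(\{u>2s\})\le c\,s^{-\kappa(1/p+\sigma/q)-2\sigma}\,\cE(u)^\sigma=c\,s^{-n-1}\,\cE(u)^\sigma .
\]
Hence, for every $r>0$,
\[
\|u\|_{2,\theta}^2=\int_0^\infty2s\,\theta(\{u>s\})\dd s\le2r\,\|u\|_{1,\theta}+c\,r^{1-n}\,\cE(u)^\sigma .
\]
The choice $r^n=\cE(u)^\sigma/\|u\|_{1,\theta}$ gives \eqref{eq:nash1}.
\end{proof}

\subsection{The critical case}
At equality in \eqref{eq:pq} the integral above diverges logarithmically. We remedy this by cutting $\theta$ and $\nu$ at a height adapted to each level set.

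\begin{proof}[Proof of Theorem~\ref{thm:nash}(ii)]
Write $a:=1/p$, $b:=1/q$ and $\xi_i:=N_1^\kappa Mh_i(o)$. Then $a+b>0$ and $\cZ=\sum_i\xi_i^{2/\kappa}$. Again it suffices to consider $u\in C_c(V)$ with $0\le u\le G$. We show that for every $\tau>0$,
\begin{equation}\label{eq:crit}
\|u\|_{2,\theta}^2\le c\,\bigl(\tau\,\cE(u)+\cZ\,\tau^{2-d/2}\bigr).
\end{equation}
The choice $\tau^{d/2-1}=\cZ/\cE(u)$ then gives \eqref{eq:nash2}.

\smallskip
\textsc{Step 1.} For $k\in\Z$ let $A_k:=\{u>2^k\}$ and $\cE_k:=\cE(u_{2^k,2^{k+1}})$. By \eqref{eq:Z} we have $\theta\le2^{ia}(1+2^{-i}h_i)$ and $\nu\le2^{ib}(1+2^{-i}h_i)$. Since $A_k\subset\{G>2^k\}$, Lemma~\ref{lem:green} gives, for all $i,k\in\Z$,
\begin{equation}\label{eq:cut}
\theta(A_k)\le c\,2^{ia}\bigl(|A_k|+z_{i,k}\bigr),\qquad\nu(A_k)\le c\,2^{ib}\bigl(|A_k|+z_{i,k}\bigr),
\end{equation}
where $z_{i,k}:=2^{-i-k\kappa}\xi_i$. Set
\[
y_k:=4^k\,\tau^{a/(a+b)}\,|A_k|^\rho,\qquad\rho:=1-\frac{2a}{d(a+b)}>0.
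\]
Then $y_{k+1}\le4y_k$, and $\sum_ky_k<\infty$ because $u\in C_c(V)$. If $A_k\ne\emptyset$, let $i(k)$ be the largest integer $i$ with $2^{i(a+b)}|A_k|^{2/d}\le\tau$. Then
\begin{equation}\label{eq:ik}
y_k\asymp4^k\,2^{i(k)a}\,|A_k|,\qquad|A_k|\asymp\tau^{d/2}\,2^{-i(k)(a+b)d/2}.
\end{equation}
Call $k$ \emph{bad} if $A_k\ne\emptyset$ and $z_{i(k),k}>|A_k|$. Put $e_k:=4^k2^{i(k)a}z_{i(k),k}$ for bad $k$, and $e_k:=0$ otherwise. By \eqref{eq:cut} and \eqref{eq:ik},
\begin{equation}\label{eq:yk}
\|u\|_{2,\theta}^2\le4\sum_k4^k\,\theta(A_k)\le c\sum_k(y_k+e_k).
\end{equation}

\textsc{Step 2.} Fix $i$. By \eqref{eq:ik}, every bad $k$ with $i(k)=i$ satisfies
\[
2^{k\kappa}\le c\,\xi_i\,\tau^{-d/2}\,2^{i((a+b)d/2-1)}.
\]
For these $k$ we have $e_k=2^{i(a-1)}\xi_i\,2^{k(2-\kappa)}$, and $2/\kappa-1=(d-4)/d>0$. Summing the geometric series, we get
\[
\sum_{k:\,i(k)=i}e_k\le c\,2^{i(a-1)}\xi_i\Bigl(\xi_i\,\tau^{-d/2}\,2^{i((a+b)d/2-1)}\Bigr)^{(d-4)/d}=c\,\xi_i^{2/\kappa}\,\tau^{2-d/2}.
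\]
The powers of $2^i$ cancel because $(d-2)a+(d-4)b=4(d-2)/d$. Hence $\sum_ke_k\le c\,\cZ\,\tau^{2-d/2}$.

\smallskip
\textsc{Step 3.} We claim that for all $k$,
\begin{equation}\label{eq:rec}
y_{k+1}\le\tfrac12y_k+c\,e_k+c\,\tau\,\cE_k .
\end{equation}
This is clear if $|A_{k+1}|^\rho\le|A_k|^\rho/8$. It is also clear if $k$ is bad, since then $y_k\le ce_k$. In the remaining case $|A_{k+1}|\asymp|A_k|$, and \eqref{eq:cut} gives $\nu(A_k)\le c\,2^{ib}|A_k|$ with $i=i(k)$. Lemma~\ref{lem:iso} then yields $4^k|A_k|^{1-2/d}\le c\,2^{ib}\cE_k$. Consequently,
\[
y_{k+1}\le c\,4^k\,2^{ia}\,|A_k|\le c\,2^{i(a+b)}|A_k|^{2/d}\,\cE_k\le c\,\tau\,\cE_k ,
\]
which proves \eqref{eq:rec}.

Summing \eqref{eq:rec} over $k$ and using \eqref{eq:trunc}, we obtain $\sum_ky_k\le c\sum_ke_k+c\,\tau\,\cE(u)$. Together with \eqref{eq:yk} and Step~2 this gives \eqref{eq:crit}.
\end{proof}

\section{Heat kernel estimates}\label{sec:hk}

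Throughout this section $B\ni o$ is finite and $P(t):=p_B(t,o,o)$. All bounds will be independent of $B$, so they pass to the limit $B\uparrow V$. We have $P(t)=\sum_j\phi_j(o)^2e^{-\lambda_jt}$, where the $\lambda_j>0$ are the Dirichlet eigenvalues of $-\theta^{-1}\Delta$ on $B$ and the $\phi_j$ are orthonormal eigenfunctions.

\subsection{On-diagonal bounds in dimension $d\ge3$}
\begin{proof}[Proof of Theorem~\ref{thm:diag}(i) and (ii)]
Both \eqref{eq:nash1} and \eqref{eq:nash2} have the form
\[
\|f\|_{2,\theta}^2\le C_{\mathrm{AN}}\,\cE(f)^\alpha\,\|f\|_{1,\theta}^{2\beta}\,\|f\|_G^{2\gamma},
\]
with $\alpha<1$ and with \eqref{eq:abc} satisfied. In the second case $\beta=0$. We apply this to $u:=\int_t^{2t}p_B(s,o,\cdot)\dd s$. Clearly $\|u\|_G\le1$ and $\|u\|_{1,\theta}\le t$. Since $te^{-2\lambda t}\le\int_t^{2t}e^{-\lambda s}\dd s\le te^{-\lambda t}$, we also have
\[
\|u\|_{2,\theta}^2\ge t^2P(4t),\qquad\cE(u)\le t^2\sum_j\phi_j(o)^2\lambda_je^{-2\lambda_jt}\le t\,P(t).
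\]
The number $H:=\sup_{t>0}t^{d/2}P(t)$ is finite because $P$ decays exponentially. By \eqref{eq:abc},
\[
t^2P(4t)\le C_{\mathrm{AN}}\bigl(Ht^{1-d/2}\bigr)^\alpha\,t^{2\beta}=C_{\mathrm{AN}}\,H^\alpha\,t^{2-d/2}.
\]
Thus $H\le2^dC_{\mathrm{AN}}H^\alpha$, so $H\le c\,C_{\mathrm{AN}}^{1/(1-\alpha)}$. By \eqref{eq:abc} again, this equals $c\,(\Theta_pN_q^\kappa)^{d/2-1}$ in case (i) and $c\,\cZ$ in case (ii).
\end{proof}

\subsection{On-diagonal bounds in dimension $d=2$}
\begin{proof}[Proof of Theorem~\ref{thm:diag}(iii)]
Let $L:=\Theta_1M_\theta1(o)$. Testing with $\one_{\{o\}}$ shows that $L\ge1$. We may assume that $L$ and $N_1$ are finite. Put $g:=g_{B,1/t}$ and $F(s):=\sum(g-s)_+$. By \eqref{eq:green} and \eqref{eq:Mtrunc}, for $s\ge0$ and $r>0$,
\[
r\,|\{g>s+2r\}|\le\nu(\{g>s+r\})\le\frac1r\sum\nu\,(g-s)_+\le\frac{N_1F(s)}r .
\]
Therefore
\[
F(s+8N_1)=\int_{8N_1}^\infty|\{g>s+r\}|\dd r\le\int_{8N_1}^\infty\frac{4N_1F(s)}{r^2}\dd r=\frac12F(s).
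\]
It follows that $F(s)\le2^{1-s/(8N_1)}F(0)$. Since $\sum\theta g\le t$ and $g\in\cS_o$, we have $F(0)\le t\,M_\theta1(o)$. Using \eqref{eq:Mtrunc} once more, we obtain
\[
\sum\theta\,(g-s)_+\le t\,\min\bigl\{1,\;L\,2^{1-s/(8N_1)}\bigr\}.
\]
Integrating over $s>0$ gives $\|g\|_{2,\theta}^2\le c\,tN_1(1+\log L)$. On the other hand, $P$ is decreasing, so
\[
\|g\|_{2,\theta}^2=\int_0^\infty se^{-s/t}P(s)\dd s\ge c\,t^2P(t).\qedhere
\]
\end{proof}

\subsection{Uniform bounds}
\begin{proof}[Proof of Theorem~\ref{thm:unif}]
In this proof $c$ may also depend on the three quantities assumed to be finite, but not on $t$ or $B$. Theorem~\ref{thm:diag} applies and gives $P(t)\le ct^{-d/2}$. The condition $1/p+1/q<2/d$ means that $\sigma>1$. Put $\delta:=1-1/\sigma$.

Fix $t>0$ and rescale by
\[
u_s:=t^{d/2}p_B(st,o,\cdot),\qquad\bar\theta:=t^{-d/2}\theta,\qquad\bar\cE:=t^{1-d/2}\cE .
\]
For every $\ell\ge0$ the heat equation gives
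\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm ds}\|(u_s-\ell)_+\|_{2,\bar\theta}^2=-2\bar\cE\bigl(u_s,(u_s-\ell)_+\bigr)\le-2\bar\cE\bigl((u_s-\ell)_+\bigr).
\end{equation}

\textsc{Step 1.} The function $v:=\int_0^2u_s\dd s$ belongs to $\cS_o$, because $\Delta v=\theta u_2/t\ge0$ on $B\setminus\{o\}$. Also $\sum\theta v\le2t^{d/2}$. With $h:=\theta^p+\nu^q$ it follows that $\sum hv\le2M_\theta h(o)\,t^{d/2}$. Hence the set
\[
I:=\bigl\{s\in[1,2]:h(\{u_s>1\})\le4M_\theta h(o)\,t^{d/2}\bigr\}
\]
has Lebesgue measure at least $1/2$.

Let $s\in I$, $\ell\ge1$ and $w:=(u_s-\ell)_+$. By Lemma~\ref{lem:sob} and \eqref{eq:sigma} we have $\bar\theta(\{w>r\})\le c\,(\bar\cE(w)/r^2)^\sigma$. So for every finite set $A$,
\begin{equation}\label{eq:FK}
\sum_Aw^2\bar\theta\le\int_0^\infty2r\min\bigl\{\bar\theta(A),\,c\,(\bar\cE(w)/r^2)^\sigma\bigr\}\dd r\le c\,\bar\cE(w)\,\bar\theta(A)^\delta .
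\end{equation}

\textsc{Step 2.} Let $\ell\ge1$, $\ell_n:=(2-2^{-n})\ell$ and $E_n(s):=\|(u_s-\ell_n)_+\|_{2,\bar\theta}^2$. Each $E_n$ is non-increasing by \eqref{eq:energy}. Choose $1=s_0<s_1<\dots\le2$ such that $I\cap[s_n,s_{n+1}]$ has measure $2^{-n-2}$. By \eqref{eq:energy} there is $s\in I\cap[s_n,s_{n+1}]$ with $\bar\cE((u_s-\ell_n)_+)\le2^{n+1}E_n(s_n)$.

The set $A:=\{u_s>\ell_{n+1}\}$ satisfies $\bar\theta(A)\le4^{n+1}E_n(s_n)/\ell^2$. Since $E_{n+1}(s_{n+1})\le E_{n+1}(s)\le\sum_A(u_s-\ell_n)^2\bar\theta$, inequality \eqref{eq:FK} shows that $Y_n:=E_n(s_n)/\ell^2$ satisfies
\[
Y_{n+1}\le c\,8^n\,Y_n^{1+\delta}.
\]
Moreover, $Y_0\le t^{d/2}P(2t)/\ell^2\le c/\ell^2$. Choose $\ell$ large, independently of $t$ and $B$. Then induction gives $Y_n\le8^{-n/\delta}Y_0$. Thus $E_n(2)\to0$, which means that $t^{d/2}p_B(2t,o,\cdot)\le2\ell$.
\end{proof}

\section{Heat kernel bounds for stationary environments}\label{sec:rcm}

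\subsection{A maximal inequality}
We begin with a deterministic statement. For a finite set $B\subset V$ and $x\in B$, define $M_\pi^Bh(x)$ as in \eqref{eq:M}, with $v$ required to be supported in $B$. This quantity increases to $M_\pi h(x)$ as $B\uparrow V$.

\begin{lemma}\label{lem:weak}
For all $h\ge0$, $\pi>0$ and $\lambda>0$,
\[
\lambda\,\pi\bigl(\{x\in B:M^B_\pi h(x)>\lambda\}\bigr)\le h(B).
\]
\end{lemma}

\begin{proof}
Let $w$ minimise $\frac12\cE(w)-\sum(h-\lambda\pi)w$ among the non-negative functions supported in $B$. A minimiser exists because $\cE$ is positive definite. It satisfies $-\Delta w\ge h-\lambda\pi$ on $B$, with equality on $D:=\{w>0\}$.

Let $x\in B\setminus D$, and let $v\in\cS_x$ be supported in $B$. Since $w(x)=0$ and $\Delta v\ge0$ away from $x$,
\[
\sum(h-\lambda\pi)\,v\le-\sum v\,\Delta w=-\sum w\,\Delta v\le0 .
\]
Hence $\{M_\pi^Bh>\lambda\}\subset D$. Finally,
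\[
h(D)-\lambda\pi(D)=-\sum_{x\in D}\Delta w(x)=\sum_{x\in D,\,y\notin D}W(x,y)\,w(x)\ge0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:max}
Suppose that Assumption~\ref{ass:rcm} holds, and let $h\ge0$ and $\pi>0$ be stationary. Then for all $\lambda>0$,
\begin{equation}\label{eq:weak}
\EE\bigl[\pi(0)\,\one_{\{M_\pi h(0)>\lambda\}}\bigr]\le\lambda^{-1}\,\EE[h(0)].
\end{equation}
In particular, $M_\pi h(0)<\infty$ a.s.\ if $h(0)$ is integrable. Moreover, for $r\in(1,\infty]$ we have $\|Mh(0)\|_{L^r(\PP)}\le c(r)\,\|h(0)\|_{L^r(\PP)}$.
\end{prop}

\begin{proof}
We use Calder\'on's transference argument \cite{Ca68}. Let $B(n):=[-n,n]^d\cap\Z^d$. The field $x\mapsto M_\pi^{x+B(R)}h(x)$ is stationary. It is measurable, being an upper semicontinuous function of finitely many values of $W$, $\mu$, $h$ and $\pi$. On $B(n)$ it is bounded by $M_\pi^{B(n+R)}h$. Taking expectations in Lemma~\ref{lem:weak} therefore gives
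\[
\lambda\,|B(n)|\;\EE\bigl[\pi(0)\,\one_{\{M_\pi^{B(R)}h(0)>\lambda\}}\bigr]\le|B(n+R)|\;\EE[h(0)].
\]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:weak}. The operator $M$ is sublinear and contracts $L^\infty$, so the last claim follows by Marcinkiewicz interpolation.
\end{proof}

\subsection{Quenched and annealed bounds}
\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
If $d=2$, then $N_1$, $\Theta_1$ and $M_\theta1(0)$ are a.s.\ finite by Proposition~\ref{prop:max}, and Theorem~\ref{thm:diag}(iii) applies.

Next let $d\ge3$ and suppose that \eqref{eq:pq} is strict. This covers $d=3$ and case (b). Decreasing $p$ and $q$ if necessary, we may assume that they are finite. Then $\Theta_p$ and $N_q$ are a.s.\ finite, and Theorem~\ref{thm:diag}(i) applies. In the same way, \eqref{eq:q2} follows from Theorem~\ref{thm:unif}.

It remains to treat equality in \eqref{eq:pq} for $d\ge5$. Here $q>1$ by assumption, and equality forces $p>1$. If $p=\infty$, we multiply $\theta$ by a constant so that $\theta\le1$. If $q=\infty$, we multiply $W$ by a constant so that $\nu\le1$. The corresponding term of $h_i$ then vanishes. For $1<p<\infty$ a geometric series gives
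\[
\sum_{i\in\Z}2^{i(1-1/p)}\,\theta\,\one_{\{\theta>2^{i/p}\}}\le c\,\theta^p,
\]
and likewise for $\nu$. Hence $\sum_i\EE[h_i(0)]<\infty$. Since $r:=2/\kappa>1$, inequality \eqref{eq:weak} yields
\[
\sum_i\EE\bigl[\min\{1,Mh_i(0)\}^r\bigr]\le\sum_i\EE[h_i(0)]\int_0^1r\lambda^{r-2}\dd\lambda<\infty .
\]
Each $Mh_i(0)$ is a.s.\ finite, and so is $N_1$. Thus $\cZ<\infty$ a.s., and Theorem~\ref{thm:diag}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
We have $2p(t,x,y)\le p(t,x,x)+p(t,y,y)$. By stationarity it is therefore enough to consider $x=y=0$.

(i) The exponents satisfy \eqref{eq:pq} strictly. For $d\le4$ this holds because $p>1$, and for $d\ge5$ because $4(d-2)/d>2$. Choose $p'\in(1,p)$ and $q'\in(1,q)$ for which \eqref{eq:pq} is still strict. Proposition~\ref{prop:max} gives
\[
\|\Theta_{p'}\|_{L^p(\PP)}\le c\,\|\theta(0)\|_{L^p(\PP)},\qquad\|N_{q'}\|_{L^q(\PP)}\le c\,\|\nu(0)\|_{L^q(\PP)}.
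\]
The claim follows from Theorem~\ref{thm:diag}(i) and H\"older's inequality, since $(d/2-1)/p+d/(2q)\le1$.

(ii) By Proposition~\ref{prop:max} we have $N_1\in L^{1+\varepsilon}(\PP)$ and $\PP[\Theta_1>\lambda]\le\EE[\theta(0)]/\lambda$. Moreover,
\[
\PP[M_\theta1(0)>\lambda]\le\PP[\theta(0)<\lambda^{-1/2}]+\lambda^{1/2}\,\EE\bigl[\theta(0)\one_{\{M_\theta1(0)>\lambda\}}\bigr]\le\frac{\EE[\theta(0)^{-\varepsilon}]}{\lambda^{\varepsilon/2}}+\frac1{\lambda^{1/2}}.
\]
Hence the non-negative variable $\log(\Theta_1M_\theta1(0))$ has all moments. We conclude by Theorem~\ref{thm:diag}(iii) and H\"older's inequality.
\end{proof}

\section{Optimality of the moment conditions}\label{sec:opt}

In this section $|\cdot|$ is the maximum norm and all conductances are nearest neighbour. The speed measure is $\theta=\mu$, or possibly $\theta\equiv1$ when $p=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
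We first describe the parameters. Each case of the theorem, apart from $d=4$, $p=1$ in (i), assumes a strict inequality for $(1/p,1/q)$. Choose $a,b\ge0$ such that $(a,b)$ satisfies the same inequality, where $a<1/p$ if $p<\infty$ and $a=0$ if $p=\infty$, and likewise for $b$ and $q$. For a large integer $R$ set
\[
T:=R^{da},\qquad K:=R^{db}.
\]
In the remaining case set $T:=R^4/\sqrt{\log R}$ and $K:=1$. In all cases let $t:=TK$. As $R\to\infty$ we have $T^pR^{-d}\to0$ if $p<\infty$, and $K^qR^{-d}\to0$ if $q<\infty$.

\smallskip
\textsc{Step 1: one generation of traps.} Let $W'$ be conductances that are bounded above and away from zero. In Steps 1 and 2 the constants $c,C$ may depend on $W'$, but not on $R$. Let $\rP'$ be the law of the corresponding walk, and let $H_z$ be the hitting time of $z$.

For the CSRW, Delmotte's Gaussian bounds \cite{De99} give $p'(s,x,z)\le C\min\{s^{-d/2},|x-z|^{-d}\}$. They also give $p'(s,x,z)\ge c|x-z|^{-d}$ when $s$ is comparable to $|x-z|^2$. Integrating in $s$, we obtain for $x\ne z$ and $r\ge1$,
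\begin{equation}\label{eq:hit}
\begin{split}
\rP'_x[H_z\le r^2]&\le C\,|x-z|^{2-d}\min\{1,r^2|x-z|^{-2}\},\\
\rP'_x[H_z\le|x-z|^2]&\ge c\,|x-z|^{2-d}.
\end{split}
\end{equation}
The VSRW is a bounded time change of the CSRW, so \eqref{eq:hit} holds for it as well.

Let $U$ be uniform on $(\Z/R\Z)^d$ and $\cT:=U+R\Z^d$. For $y\in\cT$ let $Q_y:=\{y,y+e_1\}$, and let $\bar Q_y$ consist of $Q_y$ and its neighbours. We modify $W'$ as follows: for each $y\in\cT$, the edge inside $Q_y$ gets conductance $T$, and the edges leaving $Q_y$ get conductance $1/K$. Let $X$ be the new walk and $p$ its heat kernel. On $Q_y$ we have $T\le\theta\le2dT$. So $X$ leaves $Q_y$ at rate at most $2d/t$, and it stays there for time $t$ with probability at least $e^{-2d}$.

Let $F$ be the event that $|z|\ge R/4$ for all $z\in\cT$. It has probability at least $1/2$ for large $R$. On $F$, take $y\in\cT$ with $r:=|y|\le R^{5/4}$. Consider the event that the $W'$-walk started at $0$ enters $\bar Q_y$ by time $r^2$, and does so before entering any other $\bar Q_z$. By \eqref{eq:hit} and the strong Markov property, its probability is at least
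\[
c\,r^{2-d}-C\sum_{z\in\cT\setminus\{y\}}|z|^{2-d}\min\{1,r^2|z|^{-2}\}\,|z-y|^{2-d}\;\ge\;c\,r^{2-d}-C\,R^{-d}r^{4-d}.
\]
The sum is estimated by treating the ranges $|z|\le r/2$, $r/2<|z|\le2r$ and $|z|>2r$ separately. Since $R^{-d}r^2\le R^{-1/2}$, the probability is at least $c\,r^{2-d}$ for large $R$.

The two walks have the same law until they enter $\bigcup_z\bar Q_z$. From a neighbour of $Q_y$, the walk $X$ jumps into $Q_y$ within unit time with probability at least $c/K$. Hence, on $F$,
\begin{equation}\label{eq:trap}
\rP_0[X_t\in Q_y]\ge c\,K^{-1}|y|^{2-d}\qquad\text{if }y\in\cT,\ |y|\le R^{5/4},\ |y|^2+1\le t .
\end{equation}

\textsc{Step 2: the three lower bounds.} In case (i) we have $t\ge R^3$ for large $R$. Indeed, for $d\ge5$ the inequality $(d-2)a+(d-4)b>4(d-2)/d$ implies $d(a+b)>4$. By \eqref{eq:trap}, on $F$,
\[
t^{d/2}p(2t,0,0)=t^{d/2}\sum_x\frac{\rP_0[X_t=x]^2}{\theta(x)}\ge c\,T^{d/2-1}K^{d/2-2}\sum_{y\in\cT,\ |y|\le R^{5/4}}|y|^{4-2d}.
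\]
For $d\ge5$, the point of $\cT$ closest to $0$ already contributes $c\,R^{\frac d2((d-2)a+(d-4)b)-2(d-2)}$. For $d=4$, the right-hand side is at least $c\,TR^{-4}\log R=c\sqrt{\log R}$. Both expressions tend to infinity with $R$.

In case (ii) we have $t/R^2\to\infty$. Applying \eqref{eq:trap} to the point $y$ of $\cT$ closest to $0$ gives, on $F$,
\[
t^{d/2}\max_{x\in Q_y}p(t,0,x)\ge c\,(t/R^2)^{d/2-1}\to\infty .
\]

In case (iii) we redefine $F$ to be the event $\{0\in\cT\}$, which has probability $R^{-d}$. On this event $p(2t,0,0)\ge c/T$, so that
\[
R^{-d}\,t^{d/2}p(2t,0,0)\ge c\,R^{\frac d2((d-2)a+db-2)}\to\infty .
\]

\textsc{Step 3: infinitely many generations.} Let $W_0\equiv1$ and $\rho_0:=1$. We obtain $W_n$ from $W_{n-1}$ by the modification of Step~1, with a prime $R_n>R_{n-1}$ and an independent shift $U_n$. Write $T_n,K_n,t_n,F_n$ for the associated objects. The environment $W_{n-1}$ takes finitely many values, each bounded above and away from zero. We can therefore choose $R_n$ so large that the following hold.
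\begin{enumerate}[(1)]
\item On $F_n$, the quantity estimated in Step~2 exceeds $n$ for the environment $W_n$.
\item $T_n^pR_n^{-d}\le2^{-n}$ if $p<\infty$, and $K_n^qR_n^{-d}\le2^{-n}$ if $q<\infty$.
\item With probability at least $1-2^{-n}$, no edge redefined at stage $n$ meets $B(\rho_{n-1})$.
\end{enumerate}
We then choose an integer $\rho_n>\rho_{n-1}$ so large that (1) also holds for the killed kernel $p_{B(\rho_n)}$. This kernel depends only on the edges that meet $B(\rho_n)$.

Let $E_n$ be the event that no edge meeting $B(\rho_n)$ is redefined after stage $n$. It is independent of $U_1,\dots,U_n$, and $\PP[E_n]\ge1-2^{-n}$. Almost surely $E_n$ occurs for all large $n$, so $W:=\lim_nW_n$ exists. By (2), $\mu(0)\in L^p(\PP)$ and $\nu(0)\in L^q(\PP)$. The $R_n$ are distinct primes, so $\Z^d$ is dense in $\prod_n(\Z/R_n\Z)^d$ and acts ergodically on it by translation. Since $W$ is a factor of this action, it is stationary and ergodic.

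On $E_n\cap F_n$ the bound in (1) holds for the heat kernel of $W$. In cases (i) and (ii) the events $F_n$ are independent with probability at least $1/2$, so a.s.\ infinitely many of them occur. In case (iii) we have $\PP[E_n\cap F_n]\ge R_n^{-d}/2$, and therefore $t_n^{d/2}\,\EE[p^\omega(2t_n,0,0)]\ge n/2$.
\end{proof}

We finally justify the claim about $q<1$ in Remark~\ref{rem:opt}(ii). Let $(\xi_j)_{j\in\Z}$ be i.i.d.\ and uniform on $(0,1)$. Set $W(x,x+e_1)=\xi_{x_1}$, and give all other edges conductance one. Then $\nu(0)\in L^q(\PP)$ for every $q<1$. The coordinates of the VSRW are independent, and the last $d-1$ of them are simple random walks. So it suffices to show that $t^{1/2}p_1(t,0,0)$ is unbounded, where $p_1$ is the heat kernel of the first coordinate.

Since $\EE[1/\xi_0]=\infty$, the equilibrium potential $f_n$ of $0$ in $(-n,n)$ has energy $o(1/n)$ almost surely. The variational formula for the resolvent gives
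\[
\int_0^\infty e^{-\lambda t}p_1(t,0,0)\dd t\ge\frac1{\cE(f_n)+2n\lambda}.
\]
Take $n=\lceil\varepsilon\lambda^{-1/2}\rceil$ and let $\lambda\downarrow0$. As $\varepsilon>0$ is arbitrary, the integral is not $O(\lambda^{-1/2})$, which proves the claim.

\section{Heat kernel bounds on percolation clusters}\label{sec:perc}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
For $u\in\Z^d$ let $n(u):=2d\,|\{x\in\Z^d:|x-u|_1\le D(x)\}|$. By Minkowski's inequality and Assumption~\ref{ass:perc}, for every $r<\infty$,
\[
\|n(0)\|_{L^r(\PP)}\le2d\sum_x\PP\bigl[D(0)\ge|x|_1\bigr]^{1/r}<\infty .
\]
Put $\chi(u,v):=n(u)+n(v)$ on the open edges of $\cC_\infty$, and $\chi:=0$ elsewhere.

Let $A\subset\cC_\infty$ be finite. The set $A':=\Pi^{-1}(A)$ contains $A$, and it is finite because $|\Pi^{-1}(u)|\le n(u)$. At least $|A|^{1-1/d}$ lattice edges $\{x,y\}$ have $x\in A'$ and $y\notin A'$. For each of them, a shortest open path from $\Pi(x)$ to $\Pi(y)$ contains an edge $\{u,v\}$ with $u\in A$, $v\notin A$ and $|x-u|_1\le D(x)$. A given edge $\{u,v\}$ arises in this way from at most $n(u)$ lattice edges. Hence Assumption~\ref{ass:iso} holds with this $\chi$. By H\"older's inequality, the associated function $\nu$ satisfies $\nu(0)\in L^{q'}(\PP_0)$ for every $q'<q$.

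Choose $q'\in(1,q)$ so close to $q$ that the assumed strict inequalities persist. The proof of Proposition~\ref{prop:max} applies with $B(n)\cap\cC_\infty$ in place of $B(n)$, and it gives \eqref{eq:weak} under $\PP_0$. So the maximal functions in Theorems~\ref{thm:diag}(i), \ref{thm:diag}(iii) and \ref{thm:unif}, taken with the exponents $p$ and $q'$, are $\PP_0$-a.s.\ finite. These theorems give the claim.
\end{proof}

\end{document}
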